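# MINI-INSTANTONS BEYOND THE DILUTE GAS APPROXIMATION

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Instantons of the size of the cut-off are studied in four dimensional SU(N) lattice gauge theory without the saddle point expansion. The dilute gas formula for the θ dependence of the vacuum energy is proved to be a lower bound, to exponential accuracy in $1/g^2$. The bound is uniform in the volume and in the masses of Wilson or staggered sea quarks. It follows that, when the mini-instanton action is low, the topological observables cannot converge with the universal beta function. This happens for explicit higher derivative SU(2) and SU(3) actions, even if the charge is the overlap index and all fields are smooth. It also happens for the plaquette action with many flavours.

---

Universality allows great freedom in the choice of a regulated action. Terms of higher dimension may be added at will, since perturbation theory absorbs their effects into the renormalized parameters. The distribution of the topological charge lies outside the reach of this argument. It receives contributions from fields as small as the cut-off, and the weight of those fields depends exponentially on the added terms.

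The competition between the action and the entropy of such fields was recognized in sigma models [1], and then for the dislocations of lattice gauge theory [2], where modified actions were proposed as a cure [3]. Branchina and Polonyi [4] observed that higher derivative terms produce a similar effect with smooth fields, which they called mini-instantons. They computed the one-instanton partition function of SU(2) at one loop. If the mini-instanton action $\bar S$ is below $\frac6{11}S_0$, with $S_0=8\pi^2$, keeping this quantity fixed gives the non-universal beta function $-2g^3/\bar S$. They left open what the interactions between instantons do to this conclusion.

All these arguments are semiclassical, and later work gave reasons to question them. Power counting indicates that the susceptibility is finite when the charge is the index of a Ginsparg-Wilson operator [5,6]. The argument of Ref. [6] leaves the gauge action unspecified and includes the pure gauge theory. Simulations of the O(3) model with topological actions found only a logarithmic divergence where dislocations suggested a power [7]. Light quarks, moreover, screen the charge. A recent review is Ref. [8]. The rigorous result known to us is the Vafa-Witten inequality $|Z(\theta)|\le Z(0)$ [9], which gives no positive lower bound on the susceptibility.

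This Letter removes the approximation. For every $s$ above the action of a mini-instanton of unit charge we prove, at small $g$,

$$|Z(\theta)|\le Z(0)\exp\left[-Ve^{-s/g^2}(1-\cos\theta)\right],\tag{1}$$

where $V$ is the number of sites. The inequality concerns the complete path integral, with all instanton interactions, the strongly coupled infrared region and the quark determinant included. We also find actions for which it forces a power divergence, and these limit the validity of the conclusion of Ref. [6].

Two of the tools come from probability theory: conditioning on the exterior of separated blocks to bound a characteristic function [10], and extracting a Bernoulli component from a measure [11]. The quark determinant couples all the blocks and calls for a further step, Eq. (14) below.

*The model:* We use lattice units on a periodic lattice with $V=L^4$ sites, and write

$$Z(\theta)=\int\prod dU\ \mathcal D[U]\,e^{-S[U]/g^2+i\theta Q[U]}=\sum_qZ_q\,e^{iq\theta},\tag{2}$$

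with the normalized Haar measure of SU(N). The action is $S=\sum_x\mathcal L_x$. The $\mathcal L_x$ are translates of a continuous, gauge invariant, non-negative function of finitely many links, which vanishes at $U=1$ and does not depend on $g$. We require, for some $c>0$,

$$S\ge cS_W,\qquad S_W=\sum_pt_p,\qquad t_p={\rm tr}\,(1-U_p)^\dagger(1-U_p),\tag{3}$$

where $S_W$ is the Wilson plaquette action.

The factor $\mathcal D$ is gauge invariant, non-negative for all fields and not identically zero. In each link it is a polynomial of degree at most $d$ in the matrix elements and their conjugates, with $d$ independent of $V$. This covers the pure gauge theory, $\mathcal D=1$. It also covers degenerate pairs of Wilson or clover quarks and unrooted staggered quarks, with any masses, because a link enters only a bounded number of elements of the quark matrix.

Two definitions of the charge will be treated together. The first is the index of the overlap operator [12],

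$$Q=\tfrac12{\rm Tr}\,{\rm sign}\,H,\qquad H=\gamma_5(1-D_W),\tag{4}$$

where $D_W$ is the Wilson-Dirac operator. In this case (2) is restricted to admissible fields, which have $\|1-U_p\|<\epsilon$ for all $p$, with a fixed $\epsilon<1/30$. For the index we also allow frozen boundaries. All links outside an $L^4$ box are then equal to 1, and $Q$ is evaluated on a much larger torus.

The second is any charge of finite range, $Q=\sum_xq_x$, with no restriction on the fields. The $q_x$ are translates of a gauge invariant function of finitely many links, continuous where the nearby plaquettes are close to 1. The sum must be an integer for almost all fields, and must equal the continuum charge on sufficiently fine discretizations of a smooth field. The geometric charge for SU(2) [13] is the standard example. Sets of measure zero will be ignored, and the fields over which (2) runs will be called allowed.

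*Insertion of charge:* Let $W$ be an allowed field on the infinite lattice which equals 1 outside a finite set $B$ of links. We call it a mini-instanton of charge $k\ne0$ if there are a cube $C\supset B$ and a $\delta>0$ with the following property. On any lattice containing $C$, let two allowed fields $U,U'$ agree outside $B$, and let them be within $\delta$ of $1$ and of $W$, respectively, on every link of $C$. Then

$$Q[U']=Q[U]+k.\tag{5}$$

Distances are measured in the operator norm. The field $W$ need not solve the equation of motion. We define $\bar S$ as the infimum of $S[W]$ over mini-instantons.

For a charge of finite range, (5) holds for every $W$ whose plaquettes are close enough to 1. Indeed, $Q[U']-Q[U]$ is then an integer which depends continuously on finitely many links.

For the index, (5) holds for every admissible $W$, with $k=Q[W]$. To see this we use the result of Ref. [14] that $1-30\epsilon\le H^2\le64$ on admissible fields. The Legendre expansion given there yields

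$${\rm sign}\,H=\sum_{j\ge0}R_j(H),\qquad\|R_j(H)\|\le{\rm const}\cdot t^j,\quad t<1,$$

where $R_j$ is a field independent polynomial of degree $2j+1$. Only sites within distance $2j+1$ of $B$ contribute to ${\rm Tr}[R_j(H')-R_j(H)]$. This trace is therefore bounded by ${\rm const}\cdot|B|(j+1)^4t^j$. The terms with $j>j_0=O(\ln|B|)$ then contribute less than $1/4$ to $Q[U']-Q[U]$, in any volume.

The remaining terms form a fixed continuous function of the links within distance $2j_0+2$ of $B$. Let $C$ contain these links, and choose $\delta$ so that this function stays within $1/4$ of its value at $(1,W)$. The integers $Q[U']-Q[U]$ and $Q[W]-Q[1]=Q[W]$ now differ by less than $3/4$, so they are equal. Here $Q[W]$ may be computed on any torus containing $C$.

*The action of the mini-instantons:* Put $F_{\mu\nu}(x)=1-U_{\mu\nu}(x)$ for all oriented plaquettes starting at $x$, with $\mu,\nu=\pm1,\dots,\pm4$, and set $\|F\|^2=\frac18\sum{\rm tr}F^\dagger F=S_W$. Let $\Delta$ be the positive nearest neighbour covariant Laplacian, with the links acting by conjugation. We put the action of Ref. [4] on the lattice as

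$$S_\kappa=(1-\kappa)\|F\|^2+\kappa\,\|(1-\ell^2\Delta)F\|^2,\qquad0<\kappa<1.\tag{6}$$

Its kernel is $1+c_2D^2/\Lambda^2+c_4(D^2)^2/\Lambda^4$, with $\kappa=c_2^2/4c_4$ and $(\ell a\Lambda)^2=2c_4/c_2$, where $a$ is the lattice spacing. We shall also use the one-plaquette action

$$S_\tau=\sum_p\frac{\tau\,t_p}{\tau+t_p},\qquad\tau>0.\tag{7}$$

Both satisfy (3), and at fixed parameters both have the classical continuum limit of $S_W$.

To bound $\bar S$, take the continuum field of unit charge in an SU(2) subgroup

$$A^a_\mu=2f(u)\,\eta^a_{\mu\nu}x_\nu/u,\qquad u=x^2,\quad f(0)=0,\quad f(\infty)=1,\tag{8}$$

where $\eta^a_{\mu\nu}$ is the 't Hooft symbol. Define $\phi_\pm=f'\pm f(1-f)/u$. The self-dual part of the field strength is $-2\phi_+\eta^a_{\mu\nu}$. Since $x\cdot A=\partial\cdot A=0$ and $A^a_\mu A^b_\mu=4f^2\delta^{ab}/u$, the operator $-D^2$ acts on $\phi_+$ as

$$\Delta_+=-4u\,\partial_u^2-8\,\partial_u+8f^2/u.$$

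Passing to the singular gauge replaces $(f,\eta)$ by $(1-f,\bar\eta)$. Hence $-D^2$ acts on $\phi_-$ as the operator $\Delta_-$ obtained by $f\to1-f$. Therefore

$$\frac14\int d^4x\,F(-D^2)^jF=S_0\,m_j,\qquad m_j=\frac32\sum_\pm\int_0^\infty u\,du\ \phi_\pm\Delta_\pm^j\phi_\pm.\tag{9}$$

Let $y=1/(1+u)$. The self-dual instanton, $f=1-y$, gives $(m_0,m_1,m_2)=(1,\frac{24}5,\frac{256}7)$. A better choice for (6) is $f=1-y^2$, for which

$$\begin{aligned}\phi_+&=y^3(3+y),&\Delta_+\phi_+&=8y^4(-6+16y+8y^2-4y^3-y^4),\\ \phi_-&=y^3(1-y),&\Delta_-\phi_-&=8y^4(-3+12y-10y^2+y^4).\end{aligned}\tag{10}$$

The measure $u\,du$ becomes $(1-y)y^{-3}dy$ on $[0,1]$, and

$$\begin{aligned}m_0&=\tfrac32\int_0^1(1-y)y^3(10+4y+2y^2)\,dy=\tfrac{143}{140},\\ m_1&=12\int_0^1(1-y)y^4(-21+57y+18y^2+6y^3-6y^4-2y^5)\,dy=\tfrac{4514}{385},\\ m_2&=96\int_0^1(1-y)y^5(45-264y+364y^2+64y^3+42y^4\\&\qquad\qquad-72y^5-20y^6+8y^7+2y^8)\,dy=\tfrac{181184}{1001}.\end{aligned}\tag{11}$$

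Thus $m_0<1.0215$ and $m_1^2/m_2>0.7594$.

For either profile, multiply $1-f$ by a smooth cut-off at a large radius $R$. This changes the $m_j$ arbitrarily little, and the singular gauge field now vanishes outside a ball. Let $W_h$ consist of its parallel transporters on a lattice of spacing $h$, with the origin at the centre of a cell. Its plaquettes are $1+O(h^2)$.

Adams [15] proved that the index (4) of the discretization of a smooth SU(N) field on a torus equals the continuum charge once the lattice is fine enough. We apply this on a torus of side $4R$. Its margin of order $1/h$ sites exceeds the $O(\ln(1/h))$ needed above. The index is constant along the continuous admissible family $W_h$. So, for both kinds of charge, $W_h$ is a mini-instanton with $|k|=1$ for all small $h$.

In a local smooth gauge $h^{-2}(1-U_{\mu\nu})$ is smooth in $(x,h)$ down to $h=0$. Its covariant difference quotients therefore converge uniformly to the continuum derivatives. At fixed $h\ell$ we get

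$$S_\kappa[W_h]\to S_0\left[m_0-2\kappa(h\ell)^2m_1+\kappa(h\ell)^4m_2\right].$$

Choosing $(h\ell)^2=m_1/m_2$ gives, for all $\ell$ above some $\ell_0$,

$$\bar S\le(1.022-0.759\,\kappa)\,S_0.\tag{12}$$

For the Wilson action the self-dual profile gives $\bar S\le S_0$. For (7), any fixed $W_h$ has finitely many non-trivial plaquettes, each costing at most $\tau$, so $\bar S\le{\rm const}\cdot\tau$. From here on the action and the mini-instanton are held fixed in lattice units.

*The quark determinant:* As a function of the links $v$ in $B$, the determinant lies in the space $\mathcal P$ of real polynomial functions of degree at most $d$ in each link. This space is finite dimensional. It does not depend on the volume, the masses or the other links.

An element of $\mathcal P$ which vanishes on a non-empty open set $E$ vanishes identically, since SU(N) is connected and analytic. So $\int_E|p|$ is a norm on $\mathcal P$, and the equivalence of norms gives a $\gamma(E)>0$ with

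$$\int_E|p|\,dv\ge\gamma(E)\sup|p|,\qquad p\in\mathcal P.\tag{13}$$

Likewise $\int_{E_0}pp'$ is a scalar product for any non-empty open $E_0$. Given a second open set $E_1$, there is thus a fixed $K\in\mathcal P$ such that

$$\int_{E_1}p\,dv=\int_{E_0}K\,p\,dv,\qquad p\in\mathcal P.\tag{14}$$

As far as the quarks are concerned, integrating near a mini-instanton is exactly the same as inserting the bounded local operator $K$ near the trivial field.

*Quiet cubes:* Fix a mini-instanton $W$ of charge $k$, and let $s=S[W]+3\eta$ with $\eta>0$. All constants below are independent of $g$, $V$, $\theta$ and of the coefficients of $\mathcal D$.

Let $S_B$ be the sum of the terms $\mathcal L_x$ which involve links of $B$. Enlarge $C$ to contain all links of these terms and of the plaquettes touching $B$. Let $E_0$ and $E_1$ be the sets of fields on $B$ within $\delta$ of $1$ and of $W$. They have equal Haar measure. By continuity we can decrease $\delta$ until they are disjoint and the following holds. Whenever the links of $C\setminus B$ are within $\delta$ of 1, the plaquettes touching $B$ are allowed on $E_0\cup E_1$, and

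$$S_B\le\eta\ \text{ on }E_0,\qquad S_B\le S[W]+\eta\ \text{ on }E_1.\tag{15}$$

For $L$ above some $L_0$ the lattice holds $n\ge{\rm const}\cdot V$ translates $C_j$ of $C$, with no site in common and none on a frozen boundary. The corresponding translates $B_j$ are their cores. Call a cube quiet if all its links are within $\delta$ of 1, and let $M_0$ be the number of quiet cubes. We now show that $M_0$ is typically proportional to $V$.

The first step is an entropy estimate, like the one in Ref. [16] for the pure gauge theory. Given $\sigma>0$, choose a neighbourhood $E$ of 1 in SU(N) so small that fields with all links in $E$ are allowed and have $S\le\sigma V/2$. For small $E$ they also have $Q=0$, since $Q$ is continuous along their contraction to $U=1$. Applying (13) to one link at a time gives

$$Z_0\ge e^{-\sigma V/2g^2}\,\gamma(E)^{4V}\int\prod dU\,\mathcal D,\tag{16}$$

where the last integral is over all fields. The fields with $S\ge\sigma V$ have weight at most $e^{-\sigma V/g^2}\int\prod dU\,\mathcal D$. For small $g$ their probability is therefore below $e^{-V}\le e^{-n}$. This holds both in the full ensemble at $\theta=0$ and in the sector $Q=0$.

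Call a cube smooth if its plaquettes are within $\delta'$ of 1. Take $\delta'$ so small that the axial gauge of a smooth cube puts its links within $\delta/2$ of 1. If more than half of the cubes are not smooth, (3) gives $S\ge c\,\delta'^2n/2\ge\sigma V$ for a suitable $\sigma$. So at least $n/2$ cubes are smooth, except with probability at most $e^{-n}$.

Now apply independent Haar distributed gauge transformations at the sites of the cubes. This leaves both ensembles unchanged. A smooth cube becomes quiet if the transformation is within $\delta/4$ of the one leading to the axial gauge. That event has a fixed probability $\lambda>0$, independently for different cubes. For $0\le\xi\le1$ it follows that, in either ensemble,

$$\left\langle(1-\xi)^{M_0}\right\rangle\le(1-e^{-n})e^{-n\lambda\xi/2}+e^{-n}\le e^{-n\lambda\xi/4}.\tag{17}$$

For the last step put $\omega=e^{-n\lambda\xi/4}$. The right side minus the middle expression is $(1-\omega)[\omega-e^{-n}(1+\omega)]$. This is non-negative because $\omega\ge e^{-n/4}\ge2e^{-n}$.

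*The sum over mini-instantons:* Call $C_j$ open if the links of $C_j\setminus B_j$ are within $\delta$ of 1. Quiet cubes are open, and openness does not depend on the cores. Fix all links except the cores $v_j$ of the $M\ge M_0$ open cubes.

No term of the action involves two cores. Up to a constant, the gauge weight is therefore $\prod_jw_j(v_j)$. Here $w_j\le1$ equals $e^{-S_{B_j}/g^2}$ on allowed fields and zero otherwise. The remaining integral is

$$Y(\theta)=\int\mathcal D\,e^{i\theta Q}\prod_jw_j\,dv_j.$$

Set $\alpha_0=e^{-\eta/g^2}$, $\alpha_1=e^{-(S[W]+2\eta)/g^2}$ and $z=\alpha_1/\alpha_0$. By (15),

$$w_j=\alpha_0\left(1_{E_0}+z\,1_{E_1}\right)+\tilde w_j,\qquad\tilde w_j\ge0.\tag{18}$$

Expand the product over $j$, and let $J$ be the set of cubes in which the first term is chosen. Applying (5) to one core at a time gives $Q=Q'+kr$. Here $r$ counts the $j\in J$ with $v_j\in E_1$, and $Q'$ does not depend on the cores in $J$. Thus

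$$Y(\theta)=\sum_J\int\prod_{j\notin J}\tilde w_j\,dv_j\ e^{i\theta Q'}\int\mathcal D\prod_{j\in J}\alpha_0\left(1_{E_0}+ze^{ik\theta}1_{E_1}\right)dv_j.\tag{19}$$

By (14), each $1_{E_1}$ in the inner integral may be replaced by $K1_{E_0}$. After this replacement we take absolute values and resum over $J$:

$$|Y(\theta)|\le\int\mathcal D\prod_jw_j^\theta\,dv_j,\qquad w_j^\theta=\tilde w_j+\alpha_0\left|1+ze^{ik\theta}K\right|1_{E_0}.\tag{20}$$

For real $|t|\le\frac12$, the concavity of the square root gives

$$|1+te^{i\varphi}|=\sqrt{(1+t)^2-2t(1-\cos\varphi)}\le1+t-(1-\cos\varphi)(t-2t^2).\tag{21}$$

Write $\gamma=\gamma(E_1)$, and take $g$ so small that $z\sup|K|\le\frac12$ and $4z\sup K^2\le\gamma$. Let $p\in\mathcal P$ be non-negative. Use (21) with $t=zK$, and convert the terms linear in $K$ back by (14). This gives

$$\begin{aligned}\int p\,w_j^\theta&\le\int p\,w_j-\alpha_1(1-\cos k\theta)\left[\int_{E_1}p-2z\int_{E_0}K^2p\right]\\&\le\int p\,w_j-\xi\sup p\ \le\ (1-\xi)\int p\,w_j,\end{aligned}\tag{22}$$

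where $\xi=\frac12\gamma\alpha_1(1-\cos k\theta)\le1$. The second line uses (13) and $w_j\le1$.

Integrating $\mathcal D$ over the other cores with non-negative weights leaves a non-negative element of $\mathcal P$. So (22) can be applied to the factors in (20) one after another, with the result $|Y(\theta)|\le(1-\xi)^MY(0)$. We integrate over the fixed links and use (17):

$$\frac{|Z(\theta)|}{Z(0)}\le\exp\left[-\tfrac18\,n\lambda\gamma\,\alpha_1(1-\cos k\theta)\right].\tag{23}$$

*The ratio of the sectors:* The renormalization condition of Ref. [4] is imposed on $Z_1/Z_0$ in the pure gauge theory, so we bound this quantity as well. For $\mathcal D=1$ and $\theta=0$, (19) defines a joint probability distribution of $U$ and $J$. Given $J$ and all links outside the cores in $J$, the number $r$ has the weights $P_r=\binom\nu rz^r$, with $\nu=|J|$. For $0\le r\le\nu$ put $t=z(\nu-r+1)/(r+1)$. Then

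$$\frac{P_{r+1}+P_{r-1}}{P_r}=\left(t+\frac1t\right)\frac{\nu+1}{\nu+2}-\frac{1+z^2}{z(\nu+2)}\ge2-\frac4{z(\nu+1)}.\tag{24}$$

If $r$ corresponds to $Q=0$, then $r\pm1$ correspond to $Q=\pm k$.

Given $U$, the open cubes enter $J$ independently, and a quiet one does so with probability $\alpha_0/w_j\ge\alpha_0$. Applying (17) in the sector $Q=0$ we find

$$\left\langle\frac1{\nu+1}\right\rangle_0=\int_0^1\left\langle(1-\xi)^\nu\right\rangle_0d\xi\le\int_0^1\left\langle(1-\alpha_0\xi)^{M_0}\right\rangle_0d\xi\le\frac4{n\lambda\alpha_0}.$$

Averaging (24) over this sector gives

$$\frac{Z_k+Z_{-k}}{2Z_0}\ge1-\frac8{n\lambda\alpha_1}.\tag{25}$$

*The result:* We have $n\ge{\rm const}\cdot V$ and $\alpha_1=e^{\eta/g^2}e^{-s/g^2}$. At small $g$ the factor $e^{\eta/g^2}$ absorbs all constants in (23) and (25), and we have proved the following.

**Theorem.** *Let $W$ be a mini-instanton of charge $k$, let $s>S[W]$, and put $\zeta=e^{-s/g^2}$. There are $g_0>0$ and $L_0$ such that, for all $g<g_0$, all $L\ge L_0$, all $\theta$ and every $\mathcal D$ of degree at most $d$ described above,*

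$$\frac{|Z(\theta)|}{Z(0)}\le e^{-\zeta V(1-\cos k\theta)},\tag{26}$$

$$\langle Q^2\rangle-\langle Q\rangle^2\ge k^2\zeta V,\qquad\max_q\frac{Z_q}{Z(0)}\le e^{-\zeta V}I_0(\zeta V).\tag{27}$$

*In the pure gauge theory, in addition,*

$$\frac{Z_k+Z_{-k}}{2Z_0}\ge1-\frac1{\zeta V}.\tag{28}$$

The inequalities (27) follow from (26) by expansion at $\theta=0$ and by Fourier inversion; $I_0$ is the modified Bessel function.

For the index, the exponent cannot be improved in this generality. With frozen boundaries every allowed field with $Q\ne0$ is itself a mini-instanton, so it has $S\ge\bar S$. At fixed $V$, (16) with arbitrarily small $\sigma$ then bounds the probability of $Q\ne0$ by $e^{-(\bar S-o(1))/g^2}$. Since $|Z(\theta)|/Z(0)\ge1-2\,{\rm Prob}(Q\ne0)$, the bound (26) fails for every $0<s<\bar S$.

*Removing the cut-off:* Let $a\to0$ with a beta function $-\beta_0g^3(1+o(1))$, so that $g^2\ln(1/a)\to1/2\beta_0$. The physical volume $Va^4$ may stay fixed or grow at any rate. The susceptibility $\chi=(\langle Q^2\rangle-\langle Q\rangle^2)/Va^4$ obeys

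$$\chi\ge a^{-4+2\beta_0\bar S+o(1)}.\tag{29}$$

A finite susceptibility therefore requires

$$\beta_0\ge\frac2{\bar S}.\tag{30}$$

The coefficient obtained at one loop in Ref. [4] is thus a rigorous bound in the full theory.

If (30) fails, we can choose $W$ and $s$ with $\zeta/a^4\to\infty$. The vacuum energy density, measured from its value at $\theta=0$, then diverges whenever $\cos k\theta\ne1$. The probability of every topological sector tends to zero. In the pure gauge theory, the ratio in (28) cannot be held at any value below one.

The perturbative coefficient is $\beta_0=b/2S_0$, with $b=(11N-2N_f)/3$. It violates (30) when $\bar S<4S_0/b$. Our estimates of $\bar S$, all obtained with $|k|=1$, establish this in three cases.

(a) *The higher derivative action (6) with $\ell\ge\ell_0$.* By (12) it suffices that

$$0.63\le\kappa<1\ \text{ for SU(2)},\qquad0.87\le\kappa<1\ \text{ for SU(3)}.\tag{31}$$

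These ranges hold for the pure gauge theory, where $4/b$ is $6/11$ and $4/11$. They remain valid with quarks as long as $b>0$.

(b) *The one-plaquette action (7) with small $\tau$.* This works for every $N$ and $N_f$ with $b>0$, and the divergence can be brought arbitrarily close to $a^{-4}$. Higher derivatives are therefore not essential.

(c) *The Wilson plaquette action with $0<b<4$.* Examples are SU(2) with 6, 8 or 10 Wilson flavours, and SU(3) with 12 Wilson or staggered flavours. The divergence is at least $a^{b-4+o(1)}$, however the quark masses are tuned. Such quarks were known to screen the charge imperfectly at finite $a$ [17]. Here the unscreened part grows without bound as $a\to0$.

Cases (a) and (b) include pure gauge theories with a finite range action, the correct classical limit and an overlap operator which is local on every field. Their index susceptibility nevertheless diverges along the perturbative trajectory. The extension of the finiteness argument to the pure gauge theory in Ref. [6] therefore needs a condition on the gauge action. The version with dynamical Ginsparg-Wilson quarks is not affected, since their determinant is not a polynomial. Nor do we find a divergence for the Wilson action with few flavours.

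A smoothing flow which stays among the admissible fields preserves the index, so it cannot remove the divergence. The Wilson flow [18] lets small instantons shrink and disappear. At a fixed physical flow time it defines a different charge, to which the theorem need not apply.

Ref. [4] considered two outcomes: either topology is lost in the renormalization, or the interactions produce a single beta function which keeps all observables finite. We have shown that when $\bar S<4S_0/b$ the charge distribution is lost under the universal beta function, whatever the interactions do. The second outcome would require the Wilson loops themselves to scale with a non-universal coefficient obeying (30). We have not excluded this. Nor have we proved an upper bound on $\chi$ in a physical volume, which would require control of the large instantons.

The divergence may well be a θ dependent contact term, so the theorem makes no statement about the $\eta'$ mass itself. It does show that, for the actions (31) with the usual scaling, the unsubtracted index susceptibility cannot serve as the input of the Witten-Veneziano formula.

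**REFERENCES**

[1] M. Lüscher, *Nucl. Phys.* **B200** (1982) 61.

[2] D. J. R. Pugh and M. Teper, *Phys. Lett.* **B224** (1989) 159; M. Göckeler, A. S. Kronfeld, M. L. Laursen, G. Schierholz and U.-J. Wiese, *Phys. Lett.* **B233** (1989) 192.

[3] P. Hernández and R. Sundrum, hep-lat/9604009, and references therein.

[4] V. Branchina and J. Polonyi, *"Mini-Instantons in SU(2) Gauge Theory"*, arXiv preprint, June 1996.

[5] L. Giusti, G. C. Rossi and M. Testa, *Phys. Lett.* **B587** (2004) 157, hep-lat/0402027.

[6] M. Lüscher, *Phys. Lett.* **B593** (2004) 296, hep-th/0404034.

[7] W. Bietenholz, U. Gerber, M. Pepe and U.-J. Wiese, *JHEP* **12** (2010) 020, arXiv:1009.2146.

[8] C. Bonanno, C. Bonati and M. D'Elia, arXiv:2604.28035.

[9] C. Vafa and E. Witten, *Phys. Rev. Lett.* **53** (1984) 535.

[10] R. L. Dobrushin and B. Tirozzi, *Commun. Math. Phys.* **54** (1977) 173.

[11] M. Aizenman, F. Germinet, A. Klein and S. Warzel, *Probab. Theory Relat. Fields* **143** (2009) 219, and references therein.

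[12] H. Neuberger, *Phys. Lett.* **B417** (1998) 141; P. Hasenfratz, V. Laliena and F. Niedermayer, *Phys. Lett.* **B427** (1998) 125.

[13] M. Lüscher, *Commun. Math. Phys.* **85** (1982) 39.

[14] P. Hernández, K. Jansen and M. Lüscher, *Nucl. Phys.* **B552** (1999) 363, hep-lat/9808010, Sect. 2.

[15] D. H. Adams, *J. Math. Phys.* **42** (2001) 5522, hep-lat/0009026.

[16] S. Chatterjee, *"The leading term of the Yang-Mills free energy"*, arXiv:1602.01222, Theorem 8.1.

[17] B. Billeter, C. DeTar and J. Osborn, hep-lat/0406032; M. Bruno, S. Schaefer and R. Sommer, *JHEP* **08** (2014) 150.

[18] M. Lüscher, *JHEP* **08** (2010) 071.
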